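# Short proofs of the $\mathscr F$-Transitivity Criterion and of the hierarchy of $\mathscr F$-operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bès, Menet, Peris and Puig gave a criterion for an operator to be transitive along a Furstenberg family $\mathscr F$, and used it to separate several classes of transitive operators. We give a shorter proof of the criterion in its full generality. Once return times are allowed to be negative, the two halves of the known argument become mirror images, and both follow from one inclusion. We also obtain all of their separation results from a single weight, defined by the distance to a set of integers.

## 1. Introduction

In what follows $T$ is an operator (a continuous linear self-map) on a topological vector space $X$, and $\mathcal U(X)$ is the collection of non-empty open subsets of $X$. We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\mathbb N\cup\{0\}$. All intervals are intervals of integers. The *return set* from $P\subset X$ to $Q\subset X$ is
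$$N(P,Q)=\{n\in\mathbb Z_+ : T^n(P)\cap Q\neq\emptyset\}.$$
Mixing, topological ergodicity and weak mixing amount to asking that $N(U,V)$ be cofinite, syndetic or thick, respectively, for all $U,V\in\mathcal U(X)$. Families give a common language for such conditions.

**Definition 1.1.** A *family* is a non-empty collection $\mathscr F$ of infinite subsets of $\mathbb Z_+$ which is closed under taking supersets. It is a *filter* if it is also closed under finite intersections. Its *dual* $\mathscr F^*$ consists of the sets that meet every member of $\mathscr F$. The subfamily $\widetilde{\mathscr F}\subset\mathscr F$ consists of the sets $A$ such that, for each $r\ge0$, some $A'\in\mathscr F$ satisfies
$$(A'+[-r,r])\cap\mathbb Z_+\subset A .$$

**Definition 1.2.** $T$ is an *$\mathscr F$-operator* if $N(U,V)\in\mathscr F$ for all $U,V\in\mathcal U(X)$.

The main theorem of Bès, Menet, Peris and Puig [5, Theorem 2.4] is the $\mathscr F$-Transitivity Criterion. From it they characterize the weighted shifts that are $\mathscr F$-operators, and with these shifts they establish a hierarchy of transitivity properties. Abakumov and Abbar [1, Theorem 3.1] adapted their argument to a variant of the criterion on Banach spaces. These are the two proofs known to us.

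Both proofs show that $N(U,W)$ and $N(W,U)$ lie in $\widetilde{\mathscr F}$ when $W$ is a neighbourhood of $0$, and they do so by two different arguments. The first passes through an auxiliary one-sided family $\widetilde{\mathscr F}_+$ and then translates it. The second follows the iterates of the approximate right inverses. Our aim is to replace both by a single observation about orbits, which needs neither the auxiliary family nor the right inverses.

The outer frame of the proof is not new. The auxiliary open sets that we use occur in [1, 5], and the last step is the blow-up/collapse argument that goes back to Godefroy and Shapiro [9]; see also [10]. Reading return times as differences of visiting times is classical [8]. The simplification comes from keeping the negative differences.

Section 2 contains the proof of the criterion, which uses only the definitions. The remaining sections reprove the hierarchy. In Section 3 we describe the return sets of weighted shifts and attach a shift to each set of integers. In Sections 4 and 5, six explicit sets give the nine separation results of [5]. Results of [5] are numbered as in its arXiv version.

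## 2. The $\mathscr F$-Transitivity Criterion

For $P,Q\subset X$ we consider the *signed return set*
$$R(P,Q)=\{t-s:\ s,t\ge0,\ \ T^sz\in P\text{ and }T^tz\in Q\text{ for some }z\in X\}\subset\mathbb Z .$$
It satisfies
$$N(P,Q)=R(P,Q)\cap\mathbb Z_+,\qquad R(Q,P)=-R(P,Q).\tag{2.1}$$
For the first identity replace $z$ by $T^sz$, and for the second exchange $s$ and $t$.

We write $\mathscr F\text{-}\lim_n x_n=x$ when $\{n:x_n\in O\}\in\mathscr F$ for every neighbourhood $O$ of $x$.

**Theorem 2.1** ($\mathscr F$-Transitivity Criterion [5]). *Let $\mathscr F$ be a family for which $\widetilde{\mathscr F}$ is a filter, and let $T$ be an operator on a topological vector space $X$. Assume that there are dense sets $D_1,D_2\subset X$ and arbitrary maps $S_n:D_2\to X$, $n\in\mathbb N$, such that*

(a) *$\mathscr F\text{-}\lim_n T^nx=0$ for all $x\in D_1$;*

(b) *$\mathscr F\text{-}\lim_n (S_ny,T^nS_ny)=(0,y)$ for all $y\in D_2$.*

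*Then $T$ is an $\widetilde{\mathscr F}$-operator.*

*Proof.* Let $U,V$ range over $\mathcal U(X)$, and $W$ over the open neighbourhoods of $0$. Applying (a) to a point of $D_1\cap U$ and (b) to a point of $D_2\cap U$ gives
$$N(U,W)\in\mathscr F\quad\text{and}\quad N(W,U)\in\mathscr F\qquad\text{for all }U,W.\tag{2.2}$$

For $r\ge 0$ consider the open sets $U_r=T^{-r}U$ and $W_r=\bigcap_{i=0}^{2r}T^{-i}W$. We have $0\in W_r$, and $U_r\ne\emptyset$ because the infinite set $N(W,U)$ contains some $n\ge r$. An orbit that is in $U_r$ at time $s$ and in $W_r$ at time $t$ is in $U$ at time $s+r$ and in $W$ at times $t,\dots,t+2r$. Hence
$$R(U_r,W_r)+[-r,r]\subset R(U,W).$$
Changing signs gives $R(W_r,U_r)+[-r,r]\subset R(W,U)$. The sets $N(U_r,W_r)$ and $N(W_r,U_r)$ belong to $\mathscr F$ by (2.2), so (2.1) shows that $N(U,W)$ and $N(W,U)$ belong to $\widetilde{\mathscr F}$.

Since $T$ is additive and $\widetilde{\mathscr F}$ is a filter,
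$$N(U+W,V+W)\supset N(U,W)\cap N(W,V)\in\widetilde{\mathscr F}.$$
This finishes the proof, because any two non-empty open sets contain sets of the form $U+W$ and $V+W$, respectively. ∎

**Remark 2.2.**

1. The hypotheses enter only through (2.2). Thus, when $\widetilde{\mathscr F}$ is a filter, condition (2.2) is equivalent to $T$ being an $\mathscr F$-operator, and also to $T$ being an $\widetilde{\mathscr F}$-operator. This covers the variant in [1].

2. For the family $\mathcal S$ of syndetic sets, $\widetilde{\mathcal S}$ is a filter. Indeed, let $A,A'\in\widetilde{\mathcal S}$ and $r\ge 0$. For some $L$, every interval of length $L$ contains $2r+1$ consecutive elements of $A$, and intervals of length $L$ occur in $A'$ with bounded gaps. Hence $A\cap A'\in\widetilde{\mathcal S}$. Members of $\widetilde{\mathcal S}$ are thick, so item 1 recovers the result of [10] that topologically ergodic operators are weakly mixing.

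3. The proof of Theorem 2.1 is unchanged under the convention $0\notin\mathbb Z_+$.

## 3. $\mathscr F$-transitive weighted shifts

Let $X$ be $c_0$ or $\ell^p$, $1\le p<\infty$, indexed by $\mathbb Z$ or by $\mathbb Z_+$. A bounded sequence $w$ of non-zero weights defines the backward shift $Be_k=w_ke_{k-1}$, with $Be_0=0$ in the unilateral case. On finitely supported vectors, $B$ has the right inverse $Se_k=e_{k+1}/w_{k+1}$. For $M>0$ and $j\ge0$ let
$$C_{M,j}=\{n\ge1:\ \|S^ne_j\|<1/M\ \text{ and }\ \|B^ne_j\|<1/M\}.$$
In the notation of [5], this is $A_{M,j}\cap\bar A_{M,j}$ for a bilateral shift. For a unilateral shift it is $A_{M,j}$ once $M$ is large in terms of $j$.

The next proposition gives the weight condition of [5, Propositions 3.1 and 3.3], which extends Salas' theorem [13]. We avoid estimating products of weights by applying polynomials in $B$ to one vector, a familiar device in the study of cyclic vectors (see, e.g., [7]).

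**Proposition 3.1.** *Let $B$ be a unilateral or bilateral weighted shift.*

1. *For all $U,V\in\mathcal U(X)$, the set $N(U,V)$ contains some $C_{M,j}$.*
2. *If $U$ is the open ball of radius $1$ centred at $(M+1)e_j$, then $N(U,\pm U)\setminus\{0\}\subset C_{M,j}$.*

*Consequently, $B$ is an $\mathscr F$-operator if and only if every $C_{M,j}$ belongs to $\mathscr F$.*

*Proof.* (1) Take finitely supported $x\in U$ and $y\in V$, and an index $j\ge0$ to the right of both supports. Then $x=f(B)e_j$ and $y=g(B)e_j$ for some polynomials $f,g$, and
$$B^n\big(x+g(B)S^ne_j\big)=y+f(B)B^ne_j .$$
Since $f(B)$ and $g(B)$ are bounded, $C_{M,j}\subset N(U,V)$ for large $M$.

(2) Let $n\ge1$, $x\in U$ and $B^nx\in\pm U$. In both $x$ and $B^nx$, the $j$-th coordinate has modulus greater than $M$ and all the others have modulus less than $1$. Moreover,
$$|x_{j+n}|=\|S^ne_j\|\,|(B^nx)_j|,\qquad |(B^nx)_{j-n}|=\|B^ne_j\|\,|x_j|,$$
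where the second identity is needed only if $B^ne_j\ne0$. Hence $n\in C_{M,j}$.

The last assertion follows because $0\notin N(U,-U)$ for the ball in (2). ∎

Now let $E\subset\mathbb Z_+$ contain $0$, and put $d(n)=\operatorname{dist}(n,E)$. We denote by $B_E$ the unilateral shift with weights
$$w_n=2^{\,d(n)-d(n-1)}\in\{\tfrac12,1,2\},$$
and for $r\in\mathbb Z_+$ we set
$$A_r=\{n\in\mathbb Z_+:d(n)>r\}=\mathbb Z_+\setminus(E+[-r,r]).$$
In particular, $A_0$ is the complement of $E$.

A one-sided version of this weight appears in [5, Section 5]. The principle of realizing prescribed sets as return sets is the Weiss–Akin–Glasner lemma [2]. Li, Liao and Ruan [11] proved a linear analogue using bilateral shifts. For the weight above the verification is very short.

**Corollary 3.2.** *$B_E$ is an $\mathscr F$-operator if and only if $A_r\in\mathscr F$ for every $r\ge0$.*

*Proof.* We have $\|S^ne_j\|=2^{d(j)-d(j+n)}$, so $C_{2^r,0}=A_r$. If $r\ge j$ and $n\in A_r$, then $n>j$, $d(j)\le j$ and $d(j+n)>r-j$. Therefore
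$$B_E^ne_j=0\quad\text{and}\quad\|S^ne_j\|<2^{2j-r}.\tag{3.1}$$
Thus every $C_{M,j}$ contains some $A_r$, and Proposition 3.1 applies. ∎

## 4. Densities of return sets

Let $\underline{\mathcal D}$, $\overline{\mathcal D}$, $\underline{\mathcal{BD}}$ and $\overline{\mathcal{BD}}$ be the families of sets of positive lower, upper, lower Banach and upper Banach density, respectively. A subscript $1$ means that the density in question equals $1$. Recall that $\underline{\mathcal{BD}}$ consists of the syndetic sets and $\overline{\mathcal{BD}}_1$ of the thick sets. The following contains [5, Proposition 4.2].

**Proposition 4.1.** *On $c_0(\mathbb Z_+)$ and on each $\ell^p(\mathbb Z_+)$, $1\le p<\infty$, there is a weighted shift which is*

1. *a $\overline{\mathcal{BD}}_1$-operator but not a $\overline{\mathcal D}$-operator;*
2. *a $\overline{\mathcal D}_1$-operator but not a $\underline{\mathcal D}$-operator;*
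3. *a $\underline{\mathcal D}_1$-operator but not a $\underline{\mathcal{BD}}$-operator.*

*Proof.* In each case we apply Corollary 3.2. The set $H=\bigcup_{k\ge1}[2^k,2^k+k]$ is thick. For fixed $r$, the set $H+[-r,r]$ has $O(\log^2n)$ elements in $[1,n]$, so it has density $0$.

(1) Take $E=\mathbb Z_+\setminus H$. Every $A_r$ is thick, while $A_0=H$ has density $0$.

(2) Take $E=\{0\}\cup\bigcup_{k\ge1}[(2k)!,(2k+1)!]$. The set $A_r$ contains all $n$ with $(2k+1)!+r<n<(2k+2)!-r$, $k\geq1$, so it has upper density $1$. Since $E$ also has upper density $1$, its complement $A_0$ has lower density $0$.

(3) Take $E=\{0\}\cup H$. Every $A_r$ has density $1$, while $A_0$ has unbounded gaps. ∎

The other two separations of [5, Section 4] follow from stronger statements in the next section.

## 5. The families $\Delta^*$ and $\mathcal{IP}^*$

A set belongs to $\Delta$ if it contains all the differences $b_j-b_i$, $i<j$, of some strictly increasing sequence $(b_i)$ in $\mathbb N$. It belongs to $\mathcal{IP}$ if it contains all the sums $\sum_{i\in F}x_i$, with $F$ finite and non-empty, of some sequence $(x_i)$ in $\mathbb N$.

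**Proposition 5.1.** *On $c_0(\mathbb Z_+)$ and on each $\ell^p(\mathbb Z_+)$, $1\le p<\infty$, there is a weighted shift which is*

1. *a $\underline{\mathcal{BD}}_1$-operator but not an $\mathcal{IP}^*$-operator;*
2. *an $\mathcal{IP}^*$-operator but not a $\Delta^*$-operator;*
3. *a $\Delta^*$-operator but not a $\overline{\mathcal D}_1$-operator.*

Item 1 contains Propositions 4.3 and 5.3 of [5], and item 3 contains its Propositions 4.4 and 5.5. The sets we use for these two items are essentially those of [5, Propositions 5.3 and 5.11], the latter coming from [4]. Item 2 is [5, Proposition 5.4], whose proof there appeals to a modification of a proof of Bergelson and Downarowicz [3]. We count binary digits instead.

*Proof.* We again use Corollary 3.2.

(1) Let $E$ be the set of non-negative integers whose digits in base $4$ are all $0$ or $1$. Then $E\in\mathcal{IP}$, so $A_0\notin\mathcal{IP}^*$. For every $k$, the set $E$ occupies only $2^k$ residue classes modulo $4^k$. Hence $E+[-r,r]$ has upper Banach density $0$, that is, $A_r\in\underline{\mathcal{BD}}_1$.

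(2) Let $E=\{2^j-2^i:0\le i\le j\}$. Then $E\in\Delta$, so $A_0\notin\Delta^*$. Let $\rho(n)$ be the number of maximal blocks of ones in the binary expansion of $n$. We have $\rho\le1$ on $E$ and $|\rho(n+1)-\rho(n)|\le1$, whence $d(n)\ge\rho(n)-1$. To see that every $A_r$ lies in $\mathcal{IP}^*$, it is therefore enough to show that $\rho$ is unbounded on the finite sums of any sequence $(x_i)$ in $\mathbb N$.

Let $s$ be such a sum and choose $t$ with $2^t>2s$. By the pigeonhole principle applied to partial sums, some block of consecutive later terms has a sum $s'$ divisible by $2^t$. Then $s+s'$ is again a finite sum, and $\rho(s+s')=\rho(s)+\rho(s')>\rho(s)$.

(3) Let $E$ be the complement of $\bigcup_{k,l\ge1}[\,l10^k-k,\ l10^k+k\,]$. For $k>r$ we have $A_r\supset10^k\mathbb N$, and $10^k\mathbb N\in\Delta^*$ by the pigeonhole principle. The interval centred at $l10^k$ can meet $[1,n]$ only if $l10^k\le2n$. So the upper density of $A_0$ is at most
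$$2\sum_{k\ge1}\frac{2k+1}{10^k}=\frac{58}{81}<1.\qquad∎$$

### 5.1. Connection with reiterative hypercyclicity

An operator $T$ is *reiteratively hypercyclic* if some $x\in X$ satisfies $N(\{x\},U)\in\overline{\mathcal{BD}}$ for all $U\in\mathcal U(X)$. The next statement collects Propositions 5.6, 5.7, 5.10 and 5.11 of [5].

The argument for item 1 is that of [5], and rests on Furstenberg's observation about difference sets [8]. Item 2 reflects the link between recurrence and transitivity for shifts, studied in [1]. In item 3 we let a dense orbit follow almost periodic pieces, as Menet [12] does for chaotic operators; see [6] for related simplified examples.

**Proposition 5.2.**

1. *If $T$ is reiteratively hypercyclic, $U,V\in\mathcal U(X)$ and $t\in N(U,V)$, then $N(U,V)\supset A+t$ for some $A\in\Delta^*$.*
2. *Every reiteratively hypercyclic weighted shift, unilateral or bilateral, is a $\Delta^*$-operator.*
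3. *Some reiteratively hypercyclic shift on $c_0(\mathbb Z_+)$ is not a $\overline{\mathcal D}_1$-operator.*

*Proof.* Let $x$ be a reiteratively hypercyclic vector and let $O\in\mathcal U(X)$. The set $K=N(\{x\},O)$ has upper Banach density $\delta>0$, so at most $1/\delta$ translates of $K$ can be pairwise disjoint. Given $b_1<b_2<\cdots$, some $b_j-b_i$ with $i<j$ therefore lies in $K-K\subset R(O,O)$. Thus
$$N(O,O)\setminus\{0\}\in\Delta^*.\tag{5.1}$$

(1) Apply (5.1) to $O=U\cap T^{-t}V$, for which $N(O,O)+t\subset N(U,V)$.

(2) By (5.1) and Proposition 3.1(2), every $C_{M,j}$ belongs to $\Delta^*$.

(3) Let $B=B_E$ be the shift of Proposition 5.1(3), acting on $c_0(\mathbb Z_+)$. It is topologically transitive, so some vector $x$ has a dense orbit, by Birkhoff's theorem. Let $U$ be an open ball of radius $\varepsilon$ whose centre $y$ is supported in $[0,m]$. Choose $k>m$ with $2^{2m-k}\|y\|<\varepsilon$ and put $q=10^k$.

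Then $B^qy=0$. The vectors $S^{lq}y$, $l\ge1$, have disjoint supports, and their norms are less than $\varepsilon$ by (3.1), since $q\mathbb N\subset A_k$. Hence, for every $L$, the vector $\sum_{l=0}^LS^{lq}y$ lies in the open set $\bigcap_{i=0}^LB^{-iq}U$. The orbit of $x$ enters each of these sets, so $N(\{x\},U)$ contains arbitrarily long progressions of difference $q$. Its upper Banach density is therefore at least $1/q$. Every non-empty open set contains such a ball $U$. ∎

We can now assemble the hierarchy. In the diagram each family stands for its class of operators, and $\mathcal I^*$ is the family of cofinite sets.

$$
\begin{array}{ccccccccccc}
\mathcal I^*&&\Longrightarrow&&\underline{\mathcal{BD}}_1&\Rightarrow&\underline{\mathcal D}_1&\Rightarrow&\overline{\mathcal D}_1&\Rightarrow&\overline{\mathcal{BD}}_1\\
\Downarrow&&&&\Downarrow&&\Downarrow&&\Downarrow&&\Downarrow\\
\Delta^*&\Rightarrow&\mathcal{IP}^*&\Rightarrow&\underline{\mathcal{BD}}&\Rightarrow&\underline{\mathcal D}&\Rightarrow&\overline{\mathcal D}&\Rightarrow&\overline{\mathcal{BD}}
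\end{array}
$$

These arrows are standard inclusions between families. Remark 2.2 adds $\underline{\mathcal{BD}}\Rightarrow\overline{\mathcal{BD}}_1$, and Propositions 4.1 and 5.1 show that none of the arrows can be reversed. Proposition 5.2 places the reiteratively hypercyclic operators in the picture. The further relations with frequent and reiterative hypercyclicity that [5] quotes from other papers are not reproved here.

The six examples exclude every implication between these eleven classes that does not follow from the arrows, except possibly those in the question below. Its first case was asked in [5], and we do not address it.

**Question 5.3.** Must a $\underline{\mathcal D}$-operator, a $\overline{\mathcal D}$-operator or a $\overline{\mathcal{BD}}$-operator be weakly mixing?
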